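\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\AD}{\mathcal{A}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\OUT}{\mathrm{OUT}}

\title{\textbf{Minimum Residual Entropy in a Scrambling Circuit Model of Black Hole Evaporation with Semi-Causality Violation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the least entropy that scrambling can leave behind the horizon in a circuit model of black hole evaporation with a tunable violation of semi-causality. The model consists of $N$ copies of the four-qubit circuit of Ballav, Wen and Tai, with leakage angle $\sigma$, preceded by an arbitrary unitary on the $N$ black hole qubits.

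Write the initial entropy as $Nh(p)$, where $h$ is the binary entropy and $p\le1/2$. We prove that the infalling partners retain entropy at least $Nh(p\sin^2\sigma)$ whenever $\sigma\le\pi/4$ and $\sin^2\sigma\le p/[p^2+(1-p)^2]$. A product thermal state attains the bound. The range contains all sufficiently small $\sigma$ at every positive entropy density, and all $\sigma\le\pi/4$ above $0.88$ bits per qubit. In this range the result solves the constrained minimum output entropy problem for every tensor power of the qubit amplitude damping channel, with arbitrary entanglement among the inputs.

The $-\sigma^2\ln\sigma^2$ law of the four-qubit model is therefore extensive and survives every scrambler, and we obtain its optimal coefficient. For weak leakage we also find the exact trade-off between the quantum information recovered from the radiation and the entropy of the remnant.
\end{abstract}

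\section{Introduction}
\label{sec:intro}

If black hole evaporation is unitary, the entropy of the radiation must eventually fall, contrary to the semiclassical prediction \cite{Hawking,Page}. Quantum extremal surfaces reproduce this behaviour in gravitational models \cite{Penington,AEMM}, and scrambling explains how the radiation can come to encode what fell in \cite{HaydenPreskill}.

Quantum circuits allow the same questions to be asked in a setting where every entropy is well defined \cite{Avery,OsugaPage,Lu}. Broda \cite{Broda} constructed a four-qubit circuit in which gates across the horizon may only have an exterior control, a rule called semi-causality. His circuit ends with an empty interior. Ballav, Wen and Tai \cite{BWT} broke the rule by inserting an interior-controlled rotation through an angle $\sigma$. They found that a residual entropy then remains, of order $-\sigma^2\ln\sigma^2$ for small $\sigma$. Their calculation concerns one black hole qubit in a pure state, and they proposed larger circuits with cross-entanglement as an extension.

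It is not clear in advance that their conclusion survives such an extension. A large black hole may entangle its qubits before releasing them, and a well-chosen entangled state might hide from the leak. To exclude this one needs a lower bound that holds for all many-qubit states of a given entropy. We will see that the leak acts as an amplitude damping channel. The problem is then to minimize the output entropy of $N$ such channels at fixed input entropy.

For inputs diagonal in the computational basis, this is a classical problem of the type solved by Mrs.\ Gerber's lemma \cite{WynerZiv,WitsenhausenWyner}. For entangled inputs, lower bounds follow by embedding each qubit in a bosonic mode. One can then apply the entropy power inequality \cite{KonigSmith}, De Palma's refinement \cite{DePalma}, or the recently proved entropy photon-number inequality \cite{EPnI}. The last is sharp for bosons, but it is not sharp for qubits, even at leading order in $\sigma$. The additivity theorems that determine the classical capacity of amplitude damping \cite{Tang} do not constrain the input entropy. Beigi and Mehrabi \cite{BeigiMehrabi} point out that a sharp entropy inequality for tensor powers of this channel is missing and is not covered by their tensorization methods. They formulate a conjecture on its contraction of relative entropy. Quantum contraction coefficients need not tensorize in general, and amplitude damping supplies a counterexample for a $\chi^2$ divergence \cite{Cao}.

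In this work we prove the sharp entropy inequality for every $N$, in a range of parameters that includes the whole small-$\sigma$ regime at any fixed positive entropy density. The key observation is that for $\sigma\le\pi/4$ the leaked qubits admit a second, identical copy. Operators on different copies commute, and this gives an inequality that replaces the conditioning step of the classical proof. We use the result to find the minimum residual entropy, the lower envelope of the Page-like curve, and the least remnant entropy compatible with recovering a given amount of information.

\section{Scrambling circuit model with semi-causality violation}
\label{sec:model}

We keep the gates of Ref.~\cite{BWT} and enlarge each of its four qubits to a register. All logarithms are natural, and we use
\begin{equation}
h(p)=-p\ln p-(1-p)\ln(1-p),\qquad
\ell(p)=h'(p)=\ln\frac{1-p}{p}.
\end{equation}

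\subsection{Circuit setup}

There are four registers of $N$ qubits each:
\begin{itemize}
\item \textbf{BH}, which initially holds the collapsing matter;
\item \textbf{GR}, the gravitational modes near the horizon;
\item \textbf{IN}, the infalling Hawking partners;
\item \textbf{OUT}, the Hawking radiation.
\end{itemize}
The interior consists of BH and IN. The registers GR, IN and OUT start in $\ket{0}^{\otimes N}$. The register BH starts in an arbitrary state, which we purify by an inert reference system. Its entropy measures the information to be released. For example, it equals $\ln K$ for $K$ equally likely microstates.

At time $\tau_0$ an arbitrary unitary, the scrambler, acts on BH. We call the resulting state $\rho$. Since the scrambler preserves entropy, the initial entropy is $S(\rho)$, and we assume nothing else about $\rho$.

\subsection{Implementation of the leakage}

The gate $\mathrm{CU}(\sigma)$ does nothing if its control is $\ket0$. If the control is $\ket1$, it rotates the target by
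\begin{equation}
\ket0\mapsto\cos\sigma\ket0+\sin\sigma\ket1,\qquad
\ket1\mapsto-\sin\sigma\ket0+\cos\sigma\ket1 .
\end{equation}
We take $0<\sigma\le\pi/4$ and set
\begin{equation}
\gamma=\sin^2\sigma\in(0,\tfrac12].
\end{equation}
Pair creation is described by a unitary $U_H$ with $U_H\ket0=\theta\ket0+\eta\ket1$. The $i$th qubits of the four registers form a block, and each block undergoes the following gates, with arrows pointing from control to target:
\begin{itemize}
\item[$\tau_1$:] CNOT $\BH\to\GR$.
\item[$\tau_2$:] $U_H$ on IN, then CNOT $\IN\to\OUT$.
\item[$\tau_3$:] swaps $\BH\leftrightarrow\IN$ and $\GR\leftrightarrow\OUT$, then $\mathrm{CU}(\sigma)$ $\BH\to\GR$, then CNOT $\GR\to\BH$.
\item[$\tau_4$:] $U_H^{-1}$ on GR, then $\mathrm{CU}(\sigma)$ $\IN\to\OUT$, then CNOT $\OUT\to\IN$.
\end{itemize}
For $N=1$ and a pure input this is the circuit of Ref.~\cite{BWT}.

The blocks may also be run one at a time, with further scrambling of the unemitted BH qubits in between. Such unitaries commute with the earlier blocks and can be absorbed into the initial scrambler. Our results on the final state therefore cover these circuits too.

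\section{Evaporation dynamics and minimum residual entropy}
\label{sec:dynamics}

We first reduce the interior entropy $S_{\rm int}$ to the output entropy of a channel. We then minimize it over all states of a given entropy.

\subsection{Evolution of the state}

Let $\rho_{\rm d}$ be the diagonal part of $\rho$ in the computational basis.

\paragraph{Time steps $\tau_1$ and $\tau_2$:}
The first CNOT gates copy the computational basis of BH into GR. Each block then acquires a pair $\theta\ket{00}+\eta\ket{11}$. Hence
\begin{equation}
S_{\rm int}(\tau_1)=S(\rho_{\rm d}),\qquad
S_{\rm int}(\tau_2)=S(\rho_{\rm d})+Nh(|\eta|^2).
\label{eq:t12}
\end{equation}

\paragraph{Time step $\tau_3$:}
The swaps move the input to IN--OUT and the pairs to BH--GR. The next two gates put each BH--GR pair in the state
\begin{equation}
\theta\ket{00}+\eta\cos\sigma\ket{01}-\eta\sin\sigma\ket{10},
\end{equation}
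whatever the input. Its entanglement entropy, found in Ref.~\cite{BWT}, is
\begin{equation}
s_\eta=h\!\left(\frac{1-\sqrt{1-4|\eta|^4\gamma(1-\gamma)}}{2}\right).
\end{equation}
Thus
\begin{equation}
S_{\rm int}(\tau_3)=S(\rho_{\rm d})+Ns_\eta .
\label{eq:t3}
\end{equation}

\paragraph{Time step $\tau_4$:}
The BH--GR entanglement is unchanged. The net map on each input qubit is the isometry
\begin{equation}
\ket0\mapsto\ket0_\IN\ket0_\OUT,\qquad
\ket1\mapsto\cos\sigma\ket0_\IN\ket1_\OUT-\sin\sigma\ket1_\IN\ket0_\OUT .
\end{equation}
Define the amplitude damping channel with survival probability $\gamma$ by
\begin{equation}
\AD_\gamma\begin{pmatrix}\rho_{00}&\rho_{01}\\ \rho_{10}&\rho_{11}\end{pmatrix}
=\begin{pmatrix}\rho_{00}+(1-\gamma)\rho_{11}&\sqrt\gamma\,\rho_{01}\\
\sqrt\gamma\,\rho_{10}&\gamma\rho_{11}\end{pmatrix}.
\end{equation}
The final state of OUT is $\AD_{1-\gamma}^{\otimes N}(\rho)$. Up to a Pauli $Z$ on each qubit, the final state of IN is $\AD_\gamma^{\otimes N}(\rho)$. The residual entropy is therefore
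\begin{equation}
S_{\rm res}\equiv S_{\rm int}(\tau_4)=Ns_\eta+S_\IN,\qquad
S_\IN=S\big(\AD_\gamma^{\otimes N}(\rho)\big).
\label{eq:Sres}
\end{equation}
Only the second term depends on the scrambler.

\subsection{Entropy inequality for the leak}

Let $\omega_p=(1-p)\ket0\!\bra0+p\ket1\!\bra1$ be the thermal qubit state, so that $\AD_\gamma(\omega_p)=\omega_{\gamma p}$. Let $D(\cdot\|\cdot)$ denote the relative entropy, and define
\begin{equation}
\gamma_c(p)=\frac{p}{p^2+(1-p)^2},\qquad
\lambda=\gamma\,\frac{\ell(\gamma p)}{\ell(p)},\qquad
m=\max\left\{2,\ \frac{\ln(\gamma p)}{\ln p}\right\}.
\label{eq:constants}
\end{equation}
Note that $\gamma_c(p)\ge p$. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $0<p<1/2$ and $0<\gamma\le\min\{1/2,\gamma_c(p)\}$. Then $\lambda\ge\gamma m$, and for every $N$ and every $N$-qubit state $\rho$,
\begin{equation}
S\big(\AD_\gamma^{\otimes N}(\rho)\big)-Nh(\gamma p)\ \ge\
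\lambda\big[S(\rho)-Nh(p)\big]+(\lambda-\gamma m)\,D\big(\rho\,\|\,\omega_p^{\otimes N}\big).
\label{eq:main}
\end{equation}
In particular,
\begin{equation}
\min_{\rho:\ S(\rho)\ge Nh(p)}S\big(\AD_\gamma^{\otimes N}(\rho)\big)=Nh(\gamma p).
\label{eq:min}
\end{equation}
The minimum is attained by $\omega_p^{\otimes N}$, and by no other state if $\gamma<\gamma_c(p)$.
\end{theorem}

Equation~\eqref{eq:min} is immediate at the endpoints $p=0$ and $p=1/2$. We deduce the theorem from a conditional inequality, which is proved in Appendix~\ref{app:proof}.

\begin{proposition}
\label{prop:cond}
Let $0<\gamma\le1/2$ and $0<p<1$. Let $\rho_{AB}$ be any state of a qubit $A$ and $n\ge0$ further qubits $B$, and put $\rho'_{AB}=\AD_\gamma^{\otimes(n+1)}(\rho_{AB})$. Then
\begin{equation}
D\big(\rho'_{AB}\,\|\,\omega_{\gamma p}\otimes\rho'_B\big)\le
\gamma m\,D\big(\rho_{AB}\,\|\,\omega_p\otimes\rho_B\big).
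\label{eq:cond}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\rho'=\AD_\gamma^{\otimes N}(\rho)$, and let $\rho_{1\dots i}$ be the state of the first $i$ qubits. The chain rule reads
\begin{equation}
D\big(\rho\,\|\,\omega_p^{\otimes N}\big)
=\sum_{i=1}^N D\big(\rho_{1\dots i}\,\|\,\rho_{1\dots i-1}\otimes\omega_p\big),
\end{equation}
and the same identity holds for $\rho'$ and $\omega_{\gamma p}$. Applying Proposition~\ref{prop:cond} to each term gives
\begin{equation}
D\big(\rho'\,\|\,\omega_{\gamma p}^{\otimes N}\big)\le
\gamma m\,D\big(\rho\,\|\,\omega_p^{\otimes N}\big).
\label{eq:sdpi}
\end{equation}
Let $\bar n$ be the mean number of excitations per qubit in $\rho$. Then
\begin{align}
D\big(\rho\,\|\,\omega_p^{\otimes N}\big)&=Nh(p)-S(\rho)+N\ell(p)(\bar n-p),\nonumber\\
D\big(\rho'\,\|\,\omega_{\gamma p}^{\otimes N}\big)&=Nh(\gamma p)-S(\rho')+N\gamma\,\ell(\gamma p)(\bar n-p).
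\end{align}
Multiply the first line by $\lambda$ and subtract the second. The terms containing $\bar n$ cancel, and Eq.~\eqref{eq:sdpi} yields Eq.~\eqref{eq:main}.

It remains to compare $\lambda$ with $\gamma m$. The function
\begin{equation}
\frac{\ell(x)}{\ln(1/x)}=1-\frac{\ln[1/(1-x)]}{\ln(1/x)}
\end{equation}
is positive and strictly decreasing on $(0,1/2)$. Hence $\ell(\gamma p)/\ell(p)>\ln(\gamma p)/\ln p$. Moreover, $\ell(\gamma p)\ge2\ell(p)$ is equivalent to $\gamma\le\gamma_c(p)$, and likewise with strict inequalities. So $\lambda\ge\gamma m$, strictly if $\gamma<\gamma_c(p)$. The remaining claims follow because $D(\rho\|\omega_p^{\otimes N})\ge0$, with equality only at $\rho=\omega_p^{\otimes N}$.
\end{proof}

It is essential that the conditioning qubits $B$ are damped as well. To see this, fix $u,v>0$ with $u+v<1/2$, and consider
\begin{equation}
\rho_{AB}=(1-u-v)\ket{00}\!\bra{00}+\ket w\!\bra w,\qquad
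\ket w=\sqrt u\ket{10}+\sqrt v\ket{01}.
\end{equation}
Its conditional entropy is $S(A|B)=h(u+v)-h(v)>0$. Damping $A$ alone changes this to $h(\gamma u+v)-h(v)=O(\gamma)$, with no factor $\ln(1/\gamma)$. Thus the conditional version of Eq.~\eqref{eq:min} fails for an undamped $B$, and a single-qubit inequality with arbitrary side information cannot prove it.

\subsection{Page-like behaviour and residual entropy}

Dephasing does not decrease entropy, so $S(\rho_{\rm d})\ge S(\rho)$. Combining this with Eqs.~\eqref{eq:t12}, \eqref{eq:t3} and \eqref{eq:Sres} and Theorem~\ref{thm:main} gives the lower envelope of the whole entropy curve.

\begin{corollary}
\label{cor:page}
Let the initial entropy be $Nh(p)$ with $0<p\le1/2$, and let $\sin^2\sigma\le\gamma_c(p)$. For every initial state and every scrambler,
\begin{equation}
\frac{S_{\rm int}(\tau_i)}{N}\ \ge\
\begin{cases}
h(p),&i=1,\\
h(p)+h(|\eta|^2),&i=2,\\
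h(p)+s_\eta,&i=3,\\
h(p\sin^2\sigma)+s_\eta,&i=4 .
\end{cases}
\end{equation}
The state $\rho=\omega_p^{\otimes N}$ attains all four bounds.
\end{corollary}

Since $\gamma_c(p)\ge1/2$ for $p\ge1-1/\sqrt2$, the corollary covers every $\sigma\le\pi/4$ once the initial entropy exceeds $0.88$ bits per qubit.

The final bound is also asymptotically optimal for $K$ equally likely microstates. Fix $p<1/2$ and let $\ln K=Nh(p)+O(1)$. For any state, subadditivity, dephasing and concavity give
\begin{equation}
S_\IN\le Nh(\gamma\bar n).
\label{eq:upper}
\end{equation}
Since $\binom Nj\ge e^{Nh(j/N)}/(N+1)$, a scrambler can map the microstates to bit strings with $j=Np+O(\ln N)$ ones. Equations~\eqref{eq:main} and \eqref{eq:upper} then show that the minimum over scramblers is
\begin{equation}
\min S_{\rm res}=N\big[s_\eta+h(p\sin^2\sigma)\big]+O(\ln N).
\end{equation}

\section{Connections to black hole evaporation scenarios}
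\label{sec:connections}

Ballav, Wen and Tai compared their residual entropy with logarithmic entropy corrections and with remnants \cite{Adler,ChenOngYeom}. The many-qubit result sharpens both comparisons within the circuit model.

\subsection{The logarithmic law}

Fix the entropy density $h(p)>0$. Corollary~\ref{cor:page} applies for all $\sin^2\sigma\le p$, and gives
\begin{equation}
\frac1N\min_{S(\rho)=Nh(p)}S_{\rm res}
=-\big(|\eta|^4+p\big)\,\sigma^2\ln\sigma^2+O(\sigma^2),
\label{eq:loglaw}
\end{equation}
with an error term independent of $N$. The term $|\eta|^4$ is the contribution of the Hawking pairs already present in Ref.~\cite{BWT}. The term $p$ is the unavoidable contribution of the collapsing matter. Conversely, Eq.~\eqref{eq:upper} gives $S_\IN\le Nh(\gamma)$ for every state. Scrambling can therefore change the coefficient of the logarithmic law, but not its form.

We can compare this with the best bosonic bound. Let $g(x)=(1+x)\ln(1+x)-x\ln x$. The channel $\AD_\gamma$ is the restriction of the pure-loss channel to states with at most one photon. The entropy photon-number inequality \cite{EPnI} therefore implies
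\begin{equation}
S_\IN\ge N g\big(\gamma\,g^{-1}(S(\rho)/N)\big).
\label{eq:boson}
\end{equation}
This replaces $p$ in Eq.~\eqref{eq:loglaw} by $g^{-1}(h(p))$, which is strictly smaller because $g>h$ on $(0,1/2]$. As $p\to1/2$, the bosonic coefficient stays below $0.3$, while the true coefficient tends to $0.5$.

The residual entropy is proportional to $N$. If $N$ is taken to measure the initial horizon area, it is an extensive term, and so differs in kind from a correction logarithmic in the area.

\subsection{Remnants and information recovery}

A remnant with nonzero entropy need not hold any of the information. The scrambler can act as a quantum error-correcting code, so that the remnant is entangled with the radiation but nearly independent of the microstate. We now ask how small the remnant's entropy can be under this requirement.

A \emph{code} is a $K$-dimensional subspace of BH, into which the scrambler maps the microstates. We take $\rho$ maximally mixed on this subspace. A sequence of codes is \emph{recoverable} if decoders acting on OUT restore the entanglement with the reference, with fidelity tending to one as $N\to\infty$. For $\gamma<1/2$ define
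\begin{equation}
I(p)=h\big((1-\gamma)p\big)-h(\gamma p).
\end{equation}
This function is strictly concave. Its maximum, attained at a point $p_*$, is the quantum capacity of $\AD_{1-\gamma}$ \cite{GiovannettiFazio}. The capacity vanishes at $\sigma=\pi/4$.

\begin{corollary}
\label{cor:recovery}
Let $\gamma<1/2$ and $\gamma/(1-\gamma)^2\le p<p_*$. Among recoverable sequences of codes with $\liminf_N N^{-1}\ln K\ge I(p)$, the least possible value of $\liminf_N S_{\rm res}/N$ is
\begin{equation}
s_\eta+h(p\sin^2\sigma).
\end{equation}
\end{corollary}

\begin{proof}
Put $r=\gamma/(1-\gamma)$ and $q=(1-\gamma)p$. Since $\AD_\gamma=\AD_r\circ\AD_{1-\gamma}$, the entropy $S_\IN$ is the output entropy of $\AD_r^{\otimes N}$ applied to the state of OUT. The condition $p<p_*$ means
\begin{equation}
I'(p)=(1-\gamma)\ell(q)-\gamma\,\ell(\gamma p)>0 .
\end{equation}
It implies $q<1/2$ and $\lambda'\equiv r\,\ell(\gamma p)/\ell(q)\in(0,1)$. By hypothesis $r\le q$, so Theorem~\ref{thm:main} applies with $(\gamma,p)$ replaced by $(r,q)$. It gives $S_\IN-Nh(\gamma p)\ge\lambda'[S_\OUT-Nh(q)]$, or equivalently
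\begin{equation}
S_\IN-Nh(\gamma p)\ge\frac{\lambda'}{1-\lambda'}\big[S_\OUT-S_\IN-NI(p)\big].
\label{eq:tradeoff}
\end{equation}
The difference $S_\OUT-S_\IN$ is the coherent information. If the entanglement fidelity is $1-\epsilon$, data processing and the quantum Fano inequality \cite{Schumacher} give
\begin{equation}
S_\OUT-S_\IN\ge(1-4\epsilon)\ln K-2\ln2 .
\end{equation}
With Eqs.~\eqref{eq:Sres} and \eqref{eq:tradeoff}, this proves the lower bound.

For attainability we use the quantum coding theorem in the following form \cite{Devetak,HHWY}; see also Ref.~\cite{WildeQi}. For any input state $\omega$, any rate below its coherent information and any $\delta>0$, there are recoverable codes of that rate inside the $\delta$-typical subspace of $\omega^{\otimes N}$. Take $\omega=\omega_{p'}$ with $p<p'<p_*$, whose coherent information $I(p')$ exceeds $I(p)$. The resulting codes have $\bar n=p'+O(\delta)$. Let $p'\to p$ and $\delta\to0$ slowly as $N\to\infty$. Equation~\eqref{eq:upper} then gives the matching upper bound.
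\end{proof}

Fix any rate strictly between zero and one qubit per block. As $\sigma\to0$ we have $I\to h$ and $p_*\to1/2$, so the hypotheses of the corollary hold for all sufficiently small $\sigma$. The information can then be recovered with vanishing error, while the remnant necessarily keeps an entropy of order $-N\sigma^2\ln\sigma^2$.

\section{Summary and outlook}
\label{sec:summary}

We extended the leaky evaporation circuit of Ref.~\cite{BWT} to $4N$ qubits with an arbitrary scrambler. For $\sin^2\sigma\le\min\{1/2,\gamma_c(p)\}$ we found the exact minimum of the residual entropy at initial entropy $Nh(p)$. Entanglement among the black hole qubits does not lower it below the product thermal value. This fixes the optimal coefficient of the $-\sigma^2\ln\sigma^2$ law and the entropy cost of recovering information from the radiation.

The result has limits. We have not determined the minimum when $\gamma>\gamma_c(p)$, that is, at low entropy density and comparatively strong leakage. The bounds \eqref{eq:sdpi} and \eqref{eq:boson} still apply there for $\gamma\le1/2$. We also do not prove the contraction conjecture of Ref.~\cite{BeigiMehrabi}: our argument needs $\gamma\le1/2$, and we do not claim that the coefficient $\gamma m$ is optimal. Finally, the model assumes that the leaked qubits are not fed back into later emissions.

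Two extensions seem natural. Removing the restriction $m\ge2$ from Lemma~\ref{lem:forms}, or circumventing it, would extend Theorem~\ref{thm:main} to all entropy densities. It would also be interesting to let the scrambler act on the remnant, and to ask how much residual entropy survives repeated attempts at emission.

\appendix
\section{Details of the entropy inequality}
\label{app:proof}

Here we prove Proposition~\ref{prop:cond}. We first write the relative entropy as an integral of maxima of quadratic expressions. We then compare the input and output integrands by means of a second copy of the damped qubits. Variational formulas of this general kind go back to Kosaki \cite{Kosaki}; see also Ref.~\cite{LesniewskiRuskai}. The existence of a second copy for $\gamma\le1/2$ is the known antidegradability of amplitude damping \cite{GiovannettiFazio}.

Write $\rho=\rho_{AB}$, and let $\rho_{ij}=\bra i\rho\ket j_A$ be its blocks, so that $\rho_B=\rho_{00}+\rho_{11}$. Put $\Phi=\AD_\gamma^{\otimes n}$. Each side of Eq.~\eqref{eq:cond} is a multiple of a conditional entropy plus a term linear in $\rho$, and is therefore continuous. We may thus assume $\rho>0$, which implies $\rho'>0$.

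\subsection*{Removal of the ground-state block}

For positive operators let $D(X\|Y)=\Tr[X\ln X-X\ln Y-X+Y]$. This quantity is nonnegative, jointly convex and nonincreasing under channels. Decompose
\begin{equation}
D(\rho\,\|\,\omega_p\otimes\rho_B)=D\big(\rho_{00}\,\|\,(1-p)\rho_B\big)+\mathcal D_p(\rho),
\label{eq:split}
\end{equation}
where
\begin{equation}
\mathcal D_p(\rho)=\Tr\rho\ln\rho-\Tr\rho_{00}\ln\rho_{00}-\Tr\rho_{11}\ln(p\rho_B)-\Tr\rho_{11}+p .
\end{equation}
We have
\begin{equation}
\rho'_{00}=\Phi\big(\gamma\rho_{00}+(1-\gamma)\rho_B\big),\qquad
(1-\gamma p)\rho'_B=\Phi\big(\gamma(1-p)\rho_B+(1-\gamma)\rho_B\big).
\end{equation}
Monotonicity and joint convexity give
\begin{equation}
D\big(\rho'_{00}\,\|\,(1-\gamma p)\rho'_B\big)\le\gamma\,D\big(\rho_{00}\,\|\,(1-p)\rho_B\big).
\end{equation}
Since $m\ge1$, it suffices to prove
\begin{equation}
\mathcal D_{\gamma p}(\rho')\le\gamma m\,\mathcal D_p(\rho).
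\label{eq:goal}
\end{equation}

\subsection*{Integral representation}

For a pair $y=(y_0,y_1)$ of operators on $B$, and for $a,b,c>0$, define
\begin{align}
\Lambda(y)&=2\re\Tr\big[y_0^\dagger\rho_{10}+y_1^\dagger(\rho_{11}-p\rho_B)\big],\nonumber\\
M_{a,b,c}(y)&=a\sum_{i,j}\Tr y_i\rho_{ij}y_j^\dagger+b\Tr\rho_By_0y_0^\dagger+c\Tr\rho_By_1y_1^\dagger,\nonumber\\
Q(a,b,c)&=\max_y\big[\Lambda(y)-M_{a,b,c}(y)\big].
\end{align}
The function $Q$ is nonnegative and homogeneous of degree $-1$.

\begin{lemma}
\label{lem:rep}
For $0<x<1$ and $\nu>0$ let
\begin{equation}
a=1-p^x,\qquad b=p^x-p,\qquad c=b+\nu(1-p)p^x .
\label{eq:abc}
\end{equation}
Then
\begin{equation}
\mathcal D_p(\rho)=\ln\frac1p\int_0^1dx\int_0^\infty\frac{d\nu}{(1+\nu)^2}\,Q(a,b,c).
\label{eq:rep}
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\le1$ put
\begin{equation}
\rho_s=\begin{pmatrix}\rho_{00}&\sqrt s\,\rho_{01}\\ \sqrt s\,\rho_{10}&s\rho_{11}\end{pmatrix},
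\qquad L_s=sp\rho_B,
\end{equation}
and
\begin{equation}
E(s)=\Tr\rho_s\ln\rho_s-s\Tr\rho_{11}\ln L_s-s\Tr\rho_{11}+sp .
\end{equation}
Then $\mathcal D_p(\rho)=E(1)-E(0^+)$. With $\hat n=\ket1\!\bra1_A$ we have $s\,\partial_s\rho_s=\frac12(\hat n\rho_s+\rho_s\hat n)$, and so
\begin{equation}
sE'(s)=\Tr\hat n\rho_s\ln\rho_s-s\Tr\rho_{11}\ln L_s-s\Tr\rho_{11}+\Tr L_s .
\end{equation}
Let $\ket{\xi_j}$ and $\ket{l_i}$ be orthonormal eigenvectors of $\rho_s$ and $L_s$, with eigenvalues $\xi_j$ and $l_i$. Put $C_{ij}=\langle1,l_i|\xi_j\rangle$. Then
\begin{equation}
sE'(s)=\sum_{i,j}|C_{ij}|^2\Big(\xi_j\ln\frac{\xi_j}{l_i}-\xi_j+l_i\Big)
=\int_0^\infty\frac{t\,dt}{(1+t)^2}\sum_{i,j}|C_{ij}|^2\frac{(\xi_j-l_i)^2}{\xi_j+tl_i},
\label{eq:spectral}
\end{equation}
where the second equality is an elementary scalar integral.

The row of operators $X=(\sqrt s\,\rho_{10},\ s\rho_{11}-L_s)$, regarded as a map from $AB$ to $B$, has matrix elements $\langle l_i|X|\xi_j\rangle=(\xi_j-l_i)C_{ij}$. Completing the square in each matrix element shows that the last sum in Eq.~\eqref{eq:spectral} equals
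\begin{equation}
\max_Y\big[2\re\Tr Y^\dagger X-\Tr Y\rho_sY^\dagger-t\Tr L_sYY^\dagger\big].
\end{equation}
Substituting $Y=(\sqrt s\,y_0,\ y_1)$ turns this into $s\,Q(1,stp,tp)$. Now integrate $E'(s)$ over $s$ and set $t_0=stp$, $t_1=tp$. The result is
\begin{equation}
\mathcal D_p(\rho)=\int_0^\infty dt_0\int_{t_0}^\infty\frac{dt_1}{(p+t_1)^2}\,Q(1,t_0,t_1).
\end{equation}
Finally put $t_0=b/a$ and $t_1=c/a$, with $a,b,c$ as in Eq.~\eqref{eq:abc}. Then
\begin{equation}
p+t_0=\frac{(1-p)p^x}{a},\qquad p+t_1=(1+\nu)(p+t_0),\qquad
\frac{|dt_0|}{p+t_0}=\frac{\ln(1/p)}{a}\,dx .
\end{equation}
Homogeneity gives $Q(1,t_0,t_1)=aQ(a,b,c)$, and Eq.~\eqref{eq:rep} follows.
\end{proof}

\subsection*{A second copy of the damped qubits}

Let $V:B\to B'E$ be the tensor power of the isometry
\begin{equation}
\ket0\mapsto\ket{00},\qquad\ket1\mapsto\sqrt\gamma\ket{10}+\sqrt{1-\gamma}\ket{01}.
\end{equation}
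It dilates $\Phi$. Put $P=VV^\dagger$ and $r=\gamma/(1-\gamma)\le1$. Identity operators on spectator systems are left implicit.

\begin{lemma}
\label{lem:swap}
There is a self-adjoint operator $F$ on $B'E$ with $FP=P$ and $\|F(1-P)\|\le r$ that has the following property. For all operators $y,w$ on $B'$ and all vectors $\psi,\chi$ of $B$ and a reference system,
\begin{equation}
\langle yV\psi,\,FwV\chi\rangle=\langle w^\dagger V\psi,\,Fy^\dagger V\chi\rangle .
\label{eq:swapid}
\end{equation}
\end{lemma}

\begin{proof}
Let $W:E\to B''E'$ be the tensor power of $\ket0\mapsto\ket{00}$, $\ket1\mapsto\sqrt r\ket{10}+\sqrt{1-r}\ket{01}$. On a single qubit,
\begin{equation}
WV\ket1=\sqrt\gamma\,\big(\ket{100}+\ket{010}\big)+\sqrt{1-2\gamma}\,\ket{001}.
\end{equation}
Hence $\Sigma WV=WV$, where $\Sigma$ swaps $B'$ and $B''$. Define $F=W^\dagger\Sigma W$. On a single site, in the basis $\ket{00},\ket{10},\ket{01},\ket{11}$,
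\begin{equation}
F=(1)\oplus\begin{pmatrix}0&\sqrt r\\ \sqrt r&1-r\end{pmatrix}\oplus(r).
\end{equation}
This matrix has eigenvalue $1$ on the range of $V$, and eigenvalues $-r$ and $r$ on its orthogonal complement. Taking tensor products gives $FP=P$ and $\|F(1-P)\|\le r$.

Write $\hat\psi=WV\psi$ and $\hat\chi=WV\chi$, both invariant under $\Sigma$. The left side of Eq.~\eqref{eq:swapid} equals $\langle y_{B'}\hat\psi,\,w_{B''}\hat\chi\rangle$. Operators on $B'$ and $B''$ commute, so this equals $\langle w_{B''}^\dagger\hat\psi,\,y_{B'}^\dagger\hat\chi\rangle$. That is the right side.
\end{proof}

\subsection*{Comparison of the quadratic forms}

Purify $\rho$ as $\ket0_A\psi_0+\ket1_A\psi_1$. For operators $w_0,w_1$ on $B'$ define the vectors
\begin{equation}
f=w_0V\psi_0+w_1V\psi_1,\qquad
\tilde f=w_0V\psi_1,\qquad
v_{ij}=w_i^\dagger V\psi_j .
\end{equation}
By Lemma~\ref{lem:swap}, the following two expressions vanish:
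\begin{align}
J_1&=\langle f,Ff\rangle-\langle v_{00},Fv_{00}\rangle-\langle v_{11},Fv_{11}\rangle-2\re\langle v_{10},Fv_{01}\rangle,\nonumber\\
J_2&=\langle\tilde f,F\tilde f\rangle-\langle v_{01},Fv_{01}\rangle .
\end{align}

\begin{lemma}
\label{lem:forms}
Let $m\ge2$. Suppose that positive numbers $a,b,\bar a,\bar b$ satisfy
\begin{equation}
a\le\bar a\le ma,\qquad \bar b\ge m\gamma b,\qquad \bar a+\bar b\ge a+b .
\label{eq:hyp}
\end{equation}
Then
\begin{equation}
a\|Pf\|^2+b\sum_{i,j}\|Pv_{ij}\|^2\le
\bar a\big(\|f\|^2+(1-\gamma)\|\tilde f\|^2\big)
+\bar b\sum_j\|v_{0j}\|^2+\frac{\bar b}{\gamma}\sum_j\|v_{1j}\|^2 .
\label{eq:forms}
\end{equation}
\end{lemma}

\begin{proof}
If $\bar b\ge b$, the inequality holds term by term. Otherwise put
\begin{equation}
\delta=b-\bar b>0,\qquad e=\frac{\bar b}{\gamma}-b,\qquad
\mu=\delta+\frac{\delta^2}{e}=\frac{\delta\,\bar b}{re}.
\end{equation}
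The last equality uses $e+\delta=\bar b/r$. From $\bar b\ge2\gamma b$ we get $e\ge b$ and $\delta\le(1-2\gamma)b$. Therefore
\begin{equation}
r\delta\le\gamma b\le\frac{\bar b}{2},\qquad
\bar b-r\mu=\bar b\Big(1-\frac\delta e\Big)\ge2\gamma\bar b .
\label{eq:aux1}
\end{equation}
We also have
\begin{equation}
\bar a-\delta\ge a,\qquad \mu\le(1-\gamma)\bar a .
\label{eq:aux2}
\end{equation}
The first inequality is the last hypothesis in Eq.~\eqref{eq:hyp}. The second is equivalent to $\gamma b\bar a\le\bar b(\bar a-\delta)$, which holds because $\gamma b\bar a\le m\gamma ba\le\bar ba$.

Take the right side of Eq.~\eqref{eq:forms} minus the left side, and subtract $\delta J_1+\mu J_2=0$. The operators $P$ and $F$ commute, so the result is a sum over their joint eigenspaces. Consider the eigenspace where $P=\pi$ and $F=\phi$. The squared norms of the components of $f$, $\tilde f$, $v_{00}$ and $v_{11}$ have the respective coefficients
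\begin{equation}
\bar a-\pi a-\delta\phi,\qquad
(1-\gamma)\bar a-\mu\phi,\qquad
\bar b-\pi b+\delta\phi,\qquad
\frac{\bar b}{\gamma}-\pi b+\delta\phi .
\label{eq:coeffs}
\end{equation}
The components of $(v_{01},v_{10})$ enter through the matrix
\begin{equation}
G=\begin{pmatrix}\bar b-\pi b+\mu\phi&\delta\phi\\ \delta\phi&\bar b/\gamma-\pi b\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:swap} there are two cases.
\begin{itemize}
\item $\pi=\phi=1$. The first two coefficients are nonnegative by Eq.~\eqref{eq:aux2}, and the other two equal $0$ and $e+\delta$. Also $G=\left(\begin{smallmatrix}\delta^2/e&\delta\\ \delta&e\end{smallmatrix}\right)\ge0$.
\item $\pi=0$ and $|\phi|\le r\le1$. All four coefficients are nonnegative by Eqs.~\eqref{eq:aux1} and \eqref{eq:aux2}. The diagonal entries of $G$ are at least $2\gamma\bar b$ and $\bar b/\gamma$. Its off-diagonal entries have modulus at most $\bar b/2$. Hence $G\ge0$.
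\end{itemize}
Every term in the sum is therefore nonnegative.
\end{proof}

\subsection*{Completion of the proof}

Let $k=\ln(\gamma p)/\ln p>1$, so that $\gamma p=p^k$, and put $\kappa=m/k\ge1$. Fix $x$ and $\nu$. Let $a,b,c$ be given by Eq.~\eqref{eq:abc}, and let $a',b',c'$ be the same expressions with $\gamma p$ in place of $p$. Bernoulli's inequality gives
\begin{equation}
a\le a'=1-(p^x)^k\le ka,\qquad
b'=\gamma p\big[(p^{x-1})^k-1\big]\ge k\gamma b .
\end{equation}
Moreover $a'+b'=1-\gamma p\ge a+b$. Thus $\bar a=\kappa a'$ and $\bar b=\kappa b'$ satisfy Eq.~\eqref{eq:hyp}. Since $\gamma^{x-1}\ge1$, we also have
\begin{equation}
\frac{c'-b'}{\gamma}=\nu(1-\gamma p)\,\gamma^{x-1}p^x\ge c-b .
\label{eq:nu}
\end{equation}

Let $\Lambda'$, $M'$ and $Q'$ be defined for $\rho'$ and $\gamma p$. Write a general output pair as $y'=(\sqrt\gamma\,w_0,\ w_1)$, and associate with it the input pair $y=(V^\dagger w_0V,\ V^\dagger w_1V)$. We have
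\begin{equation}
\rho'_{10}=\sqrt\gamma\,\Phi(\rho_{10}),\qquad
\rho'_{11}-\gamma p\rho'_B=\gamma\,\Phi(\rho_{11}-p\rho_B),
\end{equation}
and therefore $\Lambda'(y')=\gamma\Lambda(y)$. The two quadratic forms are
\begin{align}
M_{a,b,c}(y)&=a\|Pf\|^2+b\sum_j\|Pv_{0j}\|^2+c\sum_j\|Pv_{1j}\|^2,\nonumber\\
\gamma^{-1}M'_{a',b',c'}(y')&=a'\big(\|f\|^2+(1-\gamma)\|\tilde f\|^2\big)
+b'\sum_j\|v_{0j}\|^2+\frac{c'}{\gamma}\sum_j\|v_{1j}\|^2 .
\end{align}
Lemma~\ref{lem:forms} and Eq.~\eqref{eq:nu} give $M_{a,b,c}(y)\le\kappa\gamma^{-1}M'_{a',b',c'}(y')$. Consequently
\begin{equation}
Q'(a',b',c')\le\gamma\max_y\big[\Lambda(y)-\kappa^{-1}M_{a,b,c}(y)\big]=\gamma\kappa\,Q(a,b,c).
\end{equation}
Insert this in Lemma~\ref{lem:rep}. The prefactor for the output is $\ln(1/\gamma p)=k\ln(1/p)$, so
\begin{equation}
\mathcal D_{\gamma p}(\rho')\le\gamma\kappa k\,\mathcal D_p(\rho)=\gamma m\,\mathcal D_p(\rho).
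\end{equation}
This is Eq.~\eqref{eq:goal}, and Proposition~\ref{prop:cond} follows. \qed

\end{document}
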